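# Quantal Two-Centre Coulomb Problem: Uniform Error Bounds for the Phase-Integral Quantization Conditions of Arbitrary Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we prove explicit error bounds for the phase-integral quantization conditions of the two-centre Coulomb problem. The constants do not depend on the charges, the distance between them or the quantum numbers. The first-order integrals give two-sided bounds for every bound state. In arbitrary order the error is controlled by one elliptic integral $D$, the action from the well to the nearest other transition point. For $D\ge100$, truncation at a suitable order gives an error of at most $\exp[-D+O(\sqrt D)]$, and the coefficient of $D$ is best possible.

## 1. Introduction

This paper concerns an electron bound by two fixed nuclei with arbitrary positive charge numbers $Z_1$ and $Z_2$ at a distance $r_{12}$. Its levels underlie the theory of one-electron molecules and of slow charge-exchange collisions, and they have often been studied semiclassically [4,5].

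Athavan, Fröman, Fröman and Lakshmanan [1] derived phase-integral quantization conditions for this problem, with free parameters $C$, $\tilde C$ and $\Lambda$ in the base functions. The first- and third-order terms were reduced to complete elliptic integrals for equal charges in [2] and for general charges in [3]. The accuracy was judged by numerical comparison, in [3] for six $\sigma$-states, with $C$ and $\tilde C$ adjusted at each distance.

Here we fix $C=\tilde C=1/4$ and $\Lambda=|m|$, and prove error bounds. Three arrangements of the transition points occur:

1. Four real points, with one well in the physical interval. This is always the situation for the $\xi$-equation.
2. Four real points, with two wells in the physical interval.
3. Two real and two complex conjugate points.

Let $\tilde s$ and $s$ be the numbers of nodes in $\xi$ and $\eta$. Theorem 1 shows that for every bound state the first-order integrals satisfy
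$$\tilde s\pi\le\tilde L\le(\tilde s+1)\pi,\qquad |L-(s+\tfrac12)\pi|<2\pi .$$
Theorem 2 shows that for $D\ge100$ and $2N+2\le D-3\sqrt D$ the error in the condition of order $2N+1$ is at most
$$(2N+1)!\;e^{5\sqrt{2N+2}}\,D^{-2N-1}+e^{-D+4\sqrt D}.$$
For example, this is below $10^{-12}$ when $D=100$ and $N=10$. No quantum number has to be large, and a turning point may lie arbitrarily close to a pole.

The earlier rigorous results known to us are of a different kind. The classical estimates [6] contain error integrals that must be bounded separately for each configuration. General theorems on Bohr–Sommerfeld rules [7], including those with exponentially small remainder [8], concern a fixed classical problem as $\hbar\to0$. For $\mathrm H_2^+$ the expansion of a fixed level in $1/r_{12}$ is analysed in [9]. Explicit first-order inequalities for the prolate spheroidal equation are given in [10]. None of these gives bounds that are uniform in the parameters of the two-centre problem.

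The uniformity comes from the fact that, for $C=\tilde C=1/4$, the small quantity of the phase-integral method is a Schwarzian derivative of the inverse modular function. It can therefore be bounded by the theory of univalent functions. This type of estimate is taken from the work of Dumas on projective structures [11].

In sec. 2 we collect what is common to the two equations. The first order is treated in sec. 3 and arbitrary order in sec. 4. In sec. 5 we discuss small and large distances and show that the exponent is optimal.

## 2. Quantities common to the $\xi$-equation and the $\eta$-equation

### 2.1 Base functions and phase integrals

We use atomic units and take $Z_2\ge Z_1$ and $m\ge0$. As in [1], $p^2=-r_{12}^2E/2$, $b=r_{12}(Z_2-Z_1)$, $b'=r_{12}(Z_2+Z_1)$, and $A'$ is the reduced separation constant. Put $a=\frac14-A'$. With $(x,B)=(\eta,b)$ or $(x,B)=(-\xi,b')$, both separated equations read
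$$\frac{d}{dx}\Big[(1-x^2)\frac{dY}{dx}\Big]-\frac Y4+\frac{P}{1-x^2}\,Y=0,\tag{2.1}$$
$$P=(1-x^2)\,[a+Bx-p^2(1-x^2)]-m^2,\qquad Q^2=\frac{P}{(1-x^2)^2}.\tag{2.2}$$
The physical interval is $(-1,1)$ or $(-\infty,-1)$. At a finite end $Y$ is $(x\mp1)^{m/2}$ times a nonvanishing analytic function, and at infinity it decays exponentially. A *well* is a maximal real interval on which $P>0$. A *forbidden interval* is a maximal interval on which $P<0$ and $x\neq\pm1$.

Put $dz=\pm iQ\,dx$ and $\psi=P^{1/4}Y$. Let a dot denote $d/dt=(1-x^2)\,d/dx$, and let $\ell=\ln P$. Then
$$\psi_{zz}=(1+\varepsilon)\psi,\qquad 4P\varepsilon=\tfrac14\dot\ell^{\,2}-\ddot\ell-(1-x^2).\tag{2.3}$$
For the four zeros $x_j$ of $P$, put $c_j=(1-xx_j)/(x-x_j)$ and $S=\sum c_j$. Since $\dot c_j=1-c_j^2$ and $\dot\ell=S-4x$,
$$4P\varepsilon=\tfrac14\dot\ell^{\,2}+\sum(c_j^2-1)+3(1-x^2)=\sum c_j^2+\tfrac14S^2-2xS+x^2-1.\tag{2.4}$$

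The formal solution $1+v_2+v_3+\cdots$ of $V^2-V_z=1+\varepsilon$ is given by
$$2v_2=\varepsilon,\qquad 2v_{n+1}=\frac{dv_n}{dz}-\sum_{j+k=n+1,\ j,k\ge2}v_jv_k .\tag{2.5}$$
The $v_{2n}$ are the functions $Y_{2n}$ of [1]. The odd part of the series is half the logarithmic derivative of the even part. Hence each $v_{2n+1}$ is the derivative of a real polynomial in $v_2,v_4,\dots,v_{2n}$.

For a well $I$ the phase integrals are
$$L^{(1)}=\int_I|Q|\,dx,\qquad L^{(2n+1)}=\frac12\oint v_{2n}\,Q\,dx ,\tag{2.6}$$
where the contour closely encircles $I$ and is oriented so that $\frac12\oint Q\,dx=L^{(1)}$.

### 2.2 The wave function in the forbidden intervals

When the term containing $P$ is omitted, (2.1) becomes Legendre's equation of degree $-\frac12$. Let $F_\pm$ be its solution that is regular and equal to $1$ at $x=\pm1$. It is positive for $\pm x>-1$ and diverges logarithmically at $\mp1$.

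If $Y_0$ is a positive solution of this Legendre equation, $f=Y/Y_0$ and $d\lambda=dx/(|1-x^2|Y_0^2)$, then
$$f_{\lambda\lambda}=-PY_0^4f.\tag{2.7}$$
Thus, for real $f$, the product $ff_\lambda$ is nondecreasing where $P\le0$. This has two consequences.

**Growth.** Take $Y_0=F_\pm$. Then $ff_\lambda\to0$ at the ends of the physical interval. Hence $|f|$ increases from each end up to the nearest well. It also increases away from a finite end on a forbidden interval just beyond that end. If there are two wells, $|f|$ increases from any given point of the barrier up to at least one of them.

**Maxima.** Take $Y_0=F_++F_-$ for the $\eta$-equation, and the Legendre function of the second kind of $\xi$ for the $\xi$-equation. Then $f\to0$ at both ends, so $|f|$ has at least $s+1$, respectively $\tilde s+1$, local maxima. By (2.7) each lies in a well or at a point where two wells touch.

In particular, each physical interval contains a well. Since $b\ge0$, the $\eta$-polynomial is positive somewhere in $[0,1)$, and since $b'\ge b$, so is the $\xi$-polynomial. The latter is also positive somewhere in $x<-1$, while $P(\pm1)\le0$. Its zeros therefore satisfy
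$$x_1<x_2\le-1\le x_3<x_4\le1.\tag{2.8}$$

### 2.3 The quantities $L^{(2n+1)}$ and $D$ in terms of complete elliptic integrals

By (2.3)–(2.5), $v_{2n}=(1-x^2)T_n/P^{3n}=O(x^{-2n})$, where $T_n$ is a polynomial. For $n\ge1$ the differential $v_{2n}Q\,dx$ is thus singular only at the zeros of $P$.

If these zeros are simple, any polynomial can be written as $T=GP+HP_x$, and
$$\oint TP^{-j-1/2}\,dx=\oint\Big(G+\frac{H_x}{j-1/2}\Big)P^{-j+1/2}\,dx .$$
Repeating this step and subtracting multiples of $d(x^j\sqrt P)$ leaves a quadratic polynomial over $\sqrt P$ with no residue at infinity. Hence $L^{(2n+1)}$ is a combination, with coefficients rational in $p^2,a,B,m^2$, of
$$\int_I\frac{dx}{\sqrt P}=\frac{2K(k)}{p\sqrt\Delta},\qquad \int_I\frac{2p^2x^2+Bx}{\sqrt P}\,dx=\frac{2p}{\sqrt\Delta}\big[\Delta E(k)-(x_1x_2+x_3x_4)K(k)\big].$$
Here $\Delta=(x_4-x_2)(x_3-x_1)$ and $k^2=(x_4-x_3)(x_2-x_1)/\Delta$. For complex zeros these formulas are continued analytically. Reductions of this kind are known for quantum periods [12], and we record this one only to show that every term below is explicit.

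Let $\mathbb H$ be the closed upper half of the $x$-plane. If all zeros of $P$ are real, $z$ is single-valued on $\mathbb H$. Otherwise it has two branches, $z$ and $2z_c-z$, where $z_c$ is its value at the complex zero. For a well $I$ we define
$$D=\min\ \max\big\{|\mathrm{Re}\,[z(x)-z(x_j)]|,\ |\mathrm{Im}\,[z(x)-z(x_j)]|\big\}.\tag{2.9}$$
The minimum is taken over $x\in\bar I$ and over those of the other two zeros $x_j$ that lie in $\mathbb H$.

For real zeros, at most one of the points $\pm1$ separates $[x_1,x_2]$ from $[x_3,x_4]$. If neither does, $z(x_3)-z(x_2)$ is real. If one does, $\mathrm{Im}\,z$ is monotonic along the real axis and jumps by $\pi m/2$ at $\pm1$. In both situations the images of the two intervals are closest at $x_2$ and $x_3$. Therefore
$$D=\Big|\,\mathrm{p.v.}\!\int_{x_2}^{x_3}\frac{\sqrt{-P}}{1-x^2}\,dx\Big|$$
in the first situation, and $D$ is the larger of this number and $\pi m/2$ in the second. In the notation of [3], $D=\pi\bar K_0$ in the subbarrier case and $D\ge\pi|\bar K_0|/2$ in the superbarrier case.

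## 3. Case of the first order

Let $\tilde L$ and $L$ be the sums of $L^{(1)}$ over the wells in the physical interval, for the $\xi$-equation and the $\eta$-equation respectively.

**Theorem 1.** *For all $Z_1,Z_2,r_{12}>0$ and every bound state,*
$$\tilde s\pi\le\tilde L\le(\tilde s+1)\pi,\qquad (s-1)\pi-1.2\le L\le(s+2)\pi+\ln2.\tag{3.1}$$
*If the $\eta$-equation has real zeros and only one well in $(-1,1)$, then $s\pi\le L\le(s+1)\pi$.*

In this section a prime denotes the derivative with respect to $y=\int\sqrt P\,dt$ in a well. With $Y_0$ chosen as for the maxima in sec. 2.2, put $\psi_0=P^{1/4}Y_0$, $W=\psi_0'/\psi_0$ and $\chi=\psi'-W\psi=\psi_0f'$. Since $W'=-\varepsilon-W^2$,
$$\psi''+(1+\varepsilon)\psi=0,\qquad \chi''+(1-\varepsilon-2W^2)\chi=0.\tag{3.2}$$
The function $\chi$ vanishes at the maxima of $|f|$. By (2.7) this also holds, as a limit, for a maximum at a point where two wells touch.

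### 3.1 Four real zeros

We show that $\varepsilon\ge0$ in every physical well.

*The $\eta$-equation.* Let $c_3\ge1$ and $c_4\le-1$ belong to the ends of the well, and put $h=c_1+c_2$. Then $c_3^2+c_4^2\ge2+2|c_3+c_4|$ and $c_1^2+c_2^2\ge h^2/2$. By (2.4),
$$4P\varepsilon\ge1+\tfrac12h^2-2xh+x^2=1-x^2+\tfrac12(h-2x)^2>0 .$$

*The $\xi$-equation.* Formula (2.4) is invariant under reflection, so we may take $x=\xi>1$. By (2.8), after relabelling, $|c_1|,|c_2|\le1$, $c_3\le-1$ and $c_4\ge x$. With $h=c_1+c_2$ and $r=h+c_3\le1$, (2.4) gives
$$4P\varepsilon\ge\tfrac12h^2+\tfrac14S^2-2xr .$$
This is nonnegative if $r\le0$. If $r>0$, then $h\ge1+r\ge2r$ and $S\ge x+r$, so the right-hand side is at least $\frac14(x-3r)^2$.

Sturm's comparison theorem, applied to (3.2), now shows that an interval without zeros of $\psi$ has length at most $\pi$, and that the zeros of $\chi$ are at least $\pi$ apart. A well containing $\nu$ nodes and $\mu$ maxima therefore satisfies
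$$(\mu-1)\pi\le L^{(1)}\le(\nu+1)\pi .\tag{3.3}$$
Summing over the one or two wells proves the theorem for real zeros.

### 3.2 Two real and two complex conjugate zeros

Write $x=\tanh t$, and write the complex zeros as $\tanh(t_0\pm i\gamma)$. With $q=\cos2\gamma<1$ and $T=t-t_0$,
$$A:=\mathrm{Re}\,c_1=\frac{\sinh2T}{\cosh2T-q},\qquad \dot A=\frac{2(1-q\cosh2T)}{(\cosh2T-q)^2}.$$
Putting $g=\dot\ell/4$, we obtain from the first form of (2.4)
$$P\varepsilon\ge g^2-\tfrac12\dot A .\tag{3.4}$$

We next check that the positive part $\dot A_+$ satisfies
$$\int_0^\infty T\dot A_+\,dT\le\ln2 .\tag{3.5}$$
For $q\le0$ the integral equals $\frac12\ln(2-2q)$. For $q=1/\cosh w$, $w>0$, it equals $\frac12[w\coth w-\ln(1+\cosh w)]$. This is at most $\frac12\ln2$, because $w\coth w\le w+e^{-w}$ and $\ln(1+\cosh w)\ge w-\ln2+e^{-w}$.

For $j=0$ and $j=2$, define $\kappa_j$ separately on $T<0$ and $T>0$ by
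$$\dot\kappa_j=j\kappa_j^2+\tfrac12\dot A_+ ,$$
with exponential decay at infinity. By (3.5), $\int|\kappa_0|\,dt\le\ln2$. Further, $\kappa_2=-\dot v/(2v)$, where $\ddot v+\dot A_+v=0$ and $v\to1$ at infinity. By (3.5), $v$ decreases towards $T=0$ but stays at least $1-\ln2$. Hence $\int|\kappa_2|\,dt\le-\ln(1-\ln2)<1.2$.

For an equation $\varphi''+(1+U)\varphi=0$ and any smooth function $\omega$, the Prüfer angle defined by $\cot\theta=\varphi'/\varphi-\omega$ satisfies
$$\theta'=1+\omega\sin2\theta+(U+\omega^2+\omega')\sin^2\theta .$$
It passes the multiples of $\pi$ upwards, exactly at the zeros of $\varphi$. We cut the well at $t_0$ into at most two pieces. Consider a piece of length $L_i$ in $y$, with $\nu_i$ nodes and $\mu_i$ maxima.

For $\varphi=\psi$ take $\omega=\kappa_0/\sqrt P$. By (3.4),
$$P(U+\omega^2+\omega')\ge(g-\kappa_0)^2+\dot\kappa_0-\tfrac12\dot A\ge0 ,$$
so that $L_i\le(\nu_i+1)\pi+\int|\kappa_0|\,dt$, the integral being taken over the piece.

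For $\varphi=\chi$ take $\omega=-\kappa_2/\sqrt P$. Then
$$P(U+\omega^2+\omega')\le-(g-\kappa_2)^2+2\kappa_2^2+\tfrac12\dot A-\dot\kappa_2\le0 ,$$
so that $L_i\ge(\mu_i-1)\pi-\int|\kappa_2|\,dt$. Adding over the pieces completes the proof of Theorem 1. ∎

### 3.3 The energy

Regard $L$ and $\tilde L$ as functions of $p$ and $a$. Where they are positive, both decrease with $p$, while $L$ increases and $\tilde L$ decreases with $a$. The equation $L=\pi J>0$ therefore defines an increasing function $a(p)\ge-b$. Along it $\tilde L$ decreases, tends to infinity as $p\to0$, and is at most $\pi b'/(2p)$.

Consequently the equations $\tilde L=\pi\tilde J>0$ and $L=\pi J>0$ determine a unique energy $\mathcal E(\tilde J,J)$, which increases with both arguments. Theorem 1 then encloses every exact level:
$$\mathcal E(\tilde s,\,s-\tfrac32)\le E\le\mathcal E(\tilde s+1,\,s+\tfrac52).\tag{3.6}$$
A nonpositive argument is to be read as the limit $0+$.

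## 4. Case of arbitrary order

**Theorem 2.** *Consider any bound state and either separated equation. Let $I$ be the well in the physical interval, let $\nu$ be the number of nodes in $I$, and suppose that $D\ge100$. Then*
$$\big|L^{(1)}-(\nu+\tfrac12)\pi\big|\le\frac{80}{D},\tag{4.1}$$
*and for every $N\ge0$ with $2N+2\le D-3\sqrt D$,*
$$\Big|\sum_{n=0}^NL^{(2n+1)}-(\nu+\tfrac12)\pi\Big|\le\frac{(2N+1)!\;e^{5\sqrt{2N+2}}}{D^{2N+1}}+e^{-D+4\sqrt D}.\tag{4.2}$$
*If the physical interval contains two wells, these statements hold for at least one of them.*

When there are two wells, we choose $I$ so that $|f|$ increases towards it from the midpoint of the barrier, measured in $z$. In this section a prime denotes $d/dz$, and
$$M=2N+2,\qquad \rho=\tfrac12D-1\ge49 .$$

### 4.1 The quantity $\varepsilon$

Suppose that $x(z)$ is analytic in $|z-z_0|<d$ and omits $\pm1$ and the zeros of $P$. Let $u_0$ be the logarithmic derivative of $P^{1/4}F_+$ or of $P^{1/4}F_-$. We claim that
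$$|\varepsilon(z)|\le\frac{3d^2}{(d^2-|z-z_0|^2)^2},\qquad |u_0(z_0)|\le\frac2d .\tag{4.3}$$

The ratio $\tau=iF_-/F_+$ equals $iK'/K$ for the squared modulus $(1-x)/2$. It therefore maps the universal covering of $\mathbb C\setminus\{\pm1\}$ conformally onto a half-plane, on which $\phi=(dz/d\tau)^2$ is holomorphic.

The function $\tau(z)$ is univalent in the disc, by Teichmüller's argument [13]. Otherwise some straight segment would be mapped onto a simple closed curve with at most one corner. Along this curve $\phi\,d\tau^2$ has constant argument, while for the positive orientation $\arg d\tau$ increases by at least $\pi$. Thus $\arg\phi$ would decrease, contrary to the argument principle.

Both functions $P^{1/4}F_\pm$ solve $\psi_0''=\varepsilon\psi_0$. Hence $\varepsilon=-\frac12\{\tau,z\}$, and $u_0=-\tau''/(2\tau')$, with $\tau$ replaced by $-1/\tau$ for $F_-$. A univalent function on the disc obeys the inequalities of Kraus–Nehari and Bieberbach [14],
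$$|\{\tau,z\}|\le\frac{6d^2}{(d^2-|z-z_0|^2)^2},\qquad \Big|\frac{\tau''}{\tau'}(z_0)\Big|\le\frac4d ,$$
and these give (4.3).

In the metric $|Q\,dx|$ the point $\infty$, and for $m\ne0$ the points $\pm1$, are infinitely distant. So (4.3) holds whenever $d$ is at most the distance to the nearest zero of $P$. A path to a zero can be folded into $\mathbb H$ without changing its length. For points of $\mathbb H$ we may therefore take
$$d=\mathrm{dist}(z,\Sigma),$$
where $\Sigma$ is the set of values of all branches of $z$ at the zeros in $\mathbb H$.

### 4.2 The quantities $v_n$

Put $\sinh\gamma=\sqrt{3/M}$, $r=de^{-\gamma}$ and $\zeta=z-z_0$. By (4.3), $|\varepsilon|\le M/(4r^2)$ for $|\zeta|\le r$. The Taylor series of $\varepsilon$ is therefore majorized by that of $\frac M4(r-\zeta)^{-2}$.

By (2.5), $v_n$ is majorized by $g_n(r-\zeta)^{-n}$, where the formal series $U=\sum_{n\ge2} g_n(r-\zeta)^{-n}$ solves
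$$2U=\tfrac M4(r-\zeta)^{-2}+U'+U^2 .$$
The substitution $U=H'/H$, with $H=\sum_{n\ge0} h_n(r-\zeta)^{-n}$ and $h_0=1$, gives
$$2nh_n=\big[\tfrac M4+n(n-1)\big]h_{n-1},\qquad (n-1)h_{n-1}=\sum_{j=2}^ng_jh_{n-j}.\tag{4.4}$$
Thus $|v_n(z_0)|\le g_nr^{-n}\le\mu_n:=(n-1)h_{n-1}r^{-n}$, where
$$\mu_2=\frac M{8r^2},\qquad \frac{\mu_{n+1}}{\mu_n}=\frac1{2r}\Big[n+\frac M{4(n-1)}\Big].$$
Using $M\gamma\le\sqrt{3M}$ and $\prod_{j\ge1}(1+c^2/j^2)=\sinh(\pi c)/(\pi c)$, we obtain
$$|v_M|\le\mu_M\le\frac{\sqrt M}{2\pi}\,e^{3.31\sqrt M}\,\frac{(M-1)!}{(2d)^M}.\tag{4.5}$$

Now let $d\ge\rho$. Since $Me^\gamma\le M+\sqrt{3M}+\frac32\le D-2$, we have $2r\ge M$. Hence $1/(2M)\ge\mu_2\ge\dots\ge\mu_M$. Define
$$V=1+\sum_{n=2}^{M-1}v_n,\qquad R=V^2-V'-1-\varepsilon=-2v_M+\sum_{j,k<M<j+k}v_jv_k .$$
By this monotonicity and (4.4), the modulus of the last sum is at most
$$r^{-M-1}\sum_{j=2}^{M-1}(j-1)(M-j)\,g_jh_{M-j}\le\frac{M^2}{4r}\,\mu_M .$$
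Therefore
$$|V-1|\le\tfrac12,\qquad |R|\le\big(2+\tfrac M2\big)\mu_M\qquad(d\ge\rho).\tag{4.6}$$

### 4.3 The path of integration

Normalize $z$ so that $z(I)$ is the segment from $0$ to $iL^{(1)}$, with the upper half of the $x$-plane on its right.

Continue $x(z)$ within the distance $\rho$ of this segment, as long as it stays in $\mathbb H$. By sec. 2.3 it meets no other zero of $P$ and no other well. It is injective, since the second branch of $z$, if there is one, stays at least $2D-\rho$ from the segment. Apart from $I$, it can reach the real axis only on forbidden intervals, and these are horizontal in the $z$-plane. A horizontal segment avoiding $z(\bar I)$ is thus mapped either wholly into the real axis or wholly off it.

In particular the rectangle $0<\mathrm{Re}\,z\le\rho$, $0<\mathrm{Im}\,z<L^{(1)}$ is mapped off the real axis. Its right side is the middle part of our path $\Gamma$.

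At each end $e$ of $I$, attach the half-disc of radius $\rho$ centred at $z(e)$ that faces away from $z(I)$. Sweep it by horizontal chords, starting from the diameter. Let $w\le\rho$ be the height of the first chord that is mapped into a forbidden interval $J'$, with $w=\rho$ if there is none. If $e\ne\pm1$, the left half of the diameter lies on the forbidden interval $J$ adjoining $e$, and $w>0$. If $e=\pm1$, then $m=0$ and $w=0$.

When $0<w<\rho$, a vertical segment from $J$ to $J'$ and its mirror image form a smooth simple closed curve in the $x$-plane on which $Q^2dx^2>0$. By the argument principle, $Q^2$ has two more poles than zeros inside it. The curve thus encloses either one of $\pm1$ and no zero of $P$, or both of $\pm1$ and exactly two zeros. There are consequently three possibilities at each end.

**(a)** $w=\rho$. The path follows the semicircle and ends on $J$.

**(b)** $J'$ lies just beyond an end of the physical interval. The residue of $Q$ gives $w=\pi m/2$. The path follows the circle and ends on $J'$.

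**(c)** The equation is the $\xi$-equation, $J=(x_2,-1)$ and $J'=(1,\infty)$. Here $\pi m/2\le w<D$, so the other two zeros have $|\mathrm{Re}\,z|=D$. The whole rectangle $-D<\mathrm{Re}\,z<0$ between $J$ and $J'$ is therefore mapped into $\mathbb H$. The path follows the circle to a point $z_3$ of $J'$, runs along $J'$ to the point $z_2$ with $\mathrm{Re}\,z_2=-\rho$, and then crosses vertically to $J$. The stretch from $z_2$ to $z_3$ is called the *gap* and is not counted as part of $\Gamma$.

On $\Gamma$ we have $d\ge\rho$, and
$$\int_\Gamma d^{-n}\,|dz|\le5\pi\rho^{1-n},\qquad n\ge2.\tag{4.7}$$
It suffices to check $n=2$. Each end part has length at most $\pi\rho$. On the middle part, each end of $I$ contributes at most $\pi/(2\rho)$, and any other point of $\Sigma$, at a distance $\delta$ from this part, contributes at most $\pi/\delta$. For real zeros there are two other points, with $\delta\ge\rho$. For complex zeros there is one with $\delta\ge\rho$ and there are two with $\delta\ge3\rho$. The middle part thus contributes at most $3\pi/\rho$.

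### 4.4 The wave function on the path

Put $u=\psi'/\psi$ and $\sigma=(1-u)/(1+u)$. Then
$$\sigma'=-2\sigma-\tfrac12\varepsilon(1+\sigma)^2.\tag{4.8}$$
We use two consequences of this equation.

(i) Along a path on which $\mathrm{Re}\,z$ does not decrease, $1/(1+|\sigma|)$ decreases by at most $\frac12\int|\varepsilon\,dz|$.

(ii) Consider a step from $z$ to $z+1$ on a forbidden interval, with $d\ge d_0\ge19$, at whose beginning $|f|$ is nondecreasing. There $\mathrm{Re}\,u\ge u_0\ge-2/d_0$, so that $|\sigma|\le\sigma_0=(d_0+2)/(d_0-2)$. At the end of the step,
$$|\sigma|\le\sigma_0e^{-2}+\frac{3(1+\sigma_0)^2}{4d_0^2}.$$
This is less than $0.15$ for $d_0=48$ and less than $0.18$ for $d_0=19$.

By (ii) and the growth property of sec. 2.2, $|\sigma|<0.15$ at both ends of the path.

In case (c) we must also pass the gap. By (ii), $|\sigma|<0.18$ on $J$ at $\mathrm{Re}\,z=-D+2\sqrt D$. From there we cross vertically to $J'$ and follow $J'$ to $z_2$. On this route $|\varepsilon|\le3/(4D)$. By (i), $|\sigma|<0.52$ on arrival at $J'$, and by (4.8) it falls below $0.15$ before $z_2$. Since $\varepsilon$ is real on $J'$,
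$$(\mathrm{Im}\,\sigma)'=-[2+\varepsilon(1+\mathrm{Re}\,\sigma)]\,\mathrm{Im}\,\sigma .$$
The distance covered on $J'$ is $\frac12D-2\sqrt D+1$, so $|\mathrm{Im}\,\sigma(z_2)|\le\frac18e^{-D+4\sqrt D}$. Hence
$$\vartheta:=|\arg(u-u_0)(z_2)|\le4\,|\mathrm{Im}\,\sigma(z_2)|\le e^{-D+4\sqrt D}.\tag{4.9}$$

By (2.7), the values of $f$ and $f'$ on the gap are combinations, with nonnegative coefficients, of their values at $z_2$. Thus $\psi$ and $(u-u_0)\psi$ remain in one sector of opening $\vartheta$. It follows that $|f|$ increases along the gap, and (ii) gives $|\sigma(z_3)|<0.15$. Moreover $V+u_0>0$ at $z_2$ and $z_3$, so $(u+V)\psi$ lies in the same sector at both points. When case (c) does not occur, we put $\vartheta=0$.

Finally, divide the middle part of $\Gamma$ at the point that halves its contribution to $\int d^{-2}|dz|$, and apply (i) from each side. On each side $\frac12\int|\varepsilon\,dz|\le15\pi/(4\rho)<0.241$. Therefore, on all of $\Gamma$,
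$$|\sigma|<0.6,\qquad \mathrm{Re}\,u>\tfrac14,\qquad \mathrm{Re}\,(u+V)>\tfrac34 .\tag{4.10}$$

### 4.5 The quantization condition

From (2.3) and the definition of $R$ we have the exact identity
$$\frac d{dz}\ln[(u+V)\psi]=V-\frac R{u+V}.\tag{4.11}$$
We integrate it upwards along $\Gamma$ and take imaginary parts.

*The left-hand side.* The factor $u+V$ has positive real part on $\Gamma$ and is real at the two ends of the path. By the sector property, the result therefore differs by at most $\vartheta$ from the increase of $\arg\psi$ along the whole path.

The factor $P^{1/4}$ contributes $\pi/2$ to this increase. By the growth property, the only nodes between the ends of the path are the $\nu$ nodes in $I$. By the argument principle, $Y$ contributes $(\nu+2\nu')\pi$, plus $\pi m/2$ for each end of type (b). Here $\nu'\ge0$ is the number of nonreal zeros of $Y$ between the path and the real axis. It does not depend on $N$.

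*The term $V$.* The odd $v_n$ contribute nothing, because their primitives are real on the forbidden intervals. The differentials $v_{2n}\,dz$, $n\ge1$, are real there and singular only at the zeros of $P$, so they contribute $L^{(2n+1)}$. The constant $1$ contributes $L^{(1)}$, plus $\pi m/2$ for each end of type (b).

The terms $\pi m/2$ cancel, and we obtain
$$\Big|\sum_{n=0}^NL^{(2n+1)}-(\nu+2\nu'+\tfrac12)\pi\Big|\le\int_\Gamma\frac{|R\,dz|}{|u+V|}+\vartheta .\tag{4.12}$$

For $N=0$ we have $R=-\varepsilon$ and $|u+V|>5/4$. By (4.3) and (4.7) the right-hand side is at most $12\pi/\rho+\vartheta<80/D\le0.8$. On the other hand, (3.1) and (3.3) give $L^{(1)}\le(\nu+2)\pi+\ln2$. Since $0.8+\ln2<\pi/2$, it follows that $\nu'=0$. This proves (4.1).

For general $N$, (4.5)–(4.7) and (4.10) bound the integral in (4.12) by
$$\tfrac53\big(2+\tfrac M2\big)\sqrt M\;e^{3.31\sqrt M}\,\frac{(M-1)!}{(D-2)^{M-1}} .$$
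Because $D-2\ge\max(98,M)$, we have $[D/(D-2)]^{M-1}\le e^{0.21\sqrt M}$. Also
$$\tfrac53\big(2+\tfrac M2\big)\sqrt M\le e^{1.48\sqrt M}\qquad(M\ge2).$$
Indeed, this holds at $M=2$, and the logarithmic derivative of the left side with respect to $\sqrt M$ is below $1.21$. The three exponents add up to $5\sqrt M$, which proves (4.2). ∎

## 5. Analytical illustration of the accuracy

### 5.1 Small values of $r_{12}$

For a fixed state and $r_{12}\to0$, the quantities $p,b,b'$ are $O(r_{12})$ and $a\to(l+\frac12)^2$, where $l=s+m$ [15]. Two zeros of $P$ remain bounded and the other two recede like $1/r_{12}$. In between, $|Q|\sim(l+\frac12)/|x|$. Hence
$$D=(l+\tfrac12)\ln(1/r_{12})+O(1)$$
for both equations, and the bounds of Theorem 2 tend to zero.

For any other constant $C$, the integral $L$ would tend to $\pi[\sqrt{l(l+1)+C}-m]$, or to zero if the well disappears. This differs from $(s+\frac12)\pi$, so the choice $C=1/4$ is necessary for such bounds.

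### 5.2 Large values of $r_{12}$

For a fixed state and $r_{12}\to\infty$, $p$ grows in proportion to $r_{12}$, and $a,b,b'$ are $O(p)$ [15]. Two zeros of $P$ lie within $O(1/p)$ of each of the points $\pm1$. Elsewhere $|Q|=p+O(1/|1-x^2|)$ for bounded $x$. Thus $D=2p+O(\ln p)$.

For any state with $D\ge100$, the largest admissible $N$ and Stirling's formula turn (4.2) into the bound $\exp[-D+O(\sqrt D)]$, with an absolute constant. The coefficient of $D$ cannot be increased, as the following example shows.

Take $Z_1=Z_2$ and the states $1s\sigma_g$ and $2p\sigma_u$, at distances for which they have the same large value of $p$. In the $\eta$-equation both have $\nu=0$ in each of the two symmetric wells. Their values of $a$ differ by $32p^2e^{-2p}[1+o(1)]$, the known splitting of the two lowest oblate spheroidal eigenvalues [15].

The estimates (4.3) and (4.5) hold also for complex $a=O(p)$. On the contour $|x-1|=1$ the distance to the zeros is then at least $p-O(\ln p)$. Summing (4.5) gives $\sum_{n=1}^NL^{(2n+1)}=O(1/p)$, uniformly for admissible $N$. By Cauchy's inequality the derivative of this sum with respect to $a$ is $O(p^{-2})$, whereas
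$$\frac{\partial L^{(1)}}{\partial a}=\frac12\int_I\frac{dx}{\sqrt P}\sim\frac\pi{4p}.$$
The sums in (4.2) for the two states therefore differ by $8\pi pe^{-2p}[1+o(1)]$. For every admissible $N$, at least one of the two states has an error of at least $\exp[-D-O(\ln D)]$.

### 5.3 Intermediate values of $r_{12}$

Theorem 2 applies at any distance once $D\ge100$. For the $\xi$-equation, $D\ge\pi m/2$ always holds, so it applies to every state with $m\ge64$ at all distances.

When $D<100$, only Theorem 1 and the enclosure (3.6) are proved. This happens near the top of the $\eta$-barrier, where [1] uses a supplementary phase that we have not estimated. It also happens for low states at moderate distances, including most entries in the tables of [3]. We have not tried to optimize the threshold $100$.
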